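\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}

\title{On the exact energy correction at a re-entrant corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A re-entrant corner lowers the order of convergence of linear finite elements in the whole domain. Second order can be recovered by multiplying the stiffness of the triangles at the corner by a factor $1-\gamma$, but at most one value of $\gamma$ works, and this value has so far been accessible only as the limit of computations on finer and finer meshes. In this article we determine it exactly, for every opening angle, when the corner triangles have a common circumradius and no obtuse angle away from the corner. We split the non-convex sector into convex ones, solve the discrete equations in each piece by a contour integral, and match the fluxes along the cuts. The outcome is an explicit formula for the leading term of the error as a function of $\gamma$. For a fan of isosceles triangles, the optimal parameter is given by one integral. On the five-point meshes of the L-shaped and slit domains it equals $(2+16/\sqrt{27})^{-1}$ and $(5-3/\sqrt2)^{-1}$.
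\end{abstract}

\section{Introduction}

\paragraph{Context.}
Consider the Dirichlet problem for the Laplacian in a polygon having a corner of angle $\omega\in(\pi,2\pi]$, and put $\lambda=\pi/\omega$. On uniformly refined meshes of size $h$, the error of linear finite elements is of order $h^{2\lambda}$ instead of $h^2$, even far from the corner. The following is known about this \emph{pollution effect}.
\begin{itemize}
\item \emph{The form of the error} has been studied since the work of Laasonen \cite{La}. Blum and Rannacher \cite{BR} obtain an expansion with a leading term in $h^{2\lambda}$, which they remove by extrapolation. This does not require the value of its coefficient.
\item \emph{A local change of the scheme} can restore second order. This was found by Zenger and Gietl \cite{ZG} for the five-point scheme. Egger, R\"ude and Wohlmuth \cite{ERW} developed the idea into the energy-corrected finite element method, which has since been extended to higher order, to parabolic problems and to the Stokes system \cite{HPW,SW,HJ}.
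\item \emph{The correction parameter} is characterized by R\"ude, Waluga and Wohlmuth \cite{RWW} as the limit, as $h\to0$, of the roots of an energy defect. They compute it by nested Newton iterations.
\end{itemize}
A fixed parameter different from this limit leaves a term of order $h^{2\lambda}$ in the error, so one would like to know the limit exactly. To our knowledge, it has not been found for any mesh. We solve this problem for a class of corner patches that contains the fans of congruent isosceles triangles and the patches made of congruent half-squares.

\paragraph{Strategy.}
After rescaling, the mesh near the corner becomes a triangulation of an infinite non-convex sector. We cut it along the rays of the coarse mesh. Each piece is a convex cone in a triangular lattice, and the lattice changes from one piece to the next. Non-convex lattice cones are cut in a similar way in \cite{BM,RT} to count walks in three quadrants, and in \cite{Tr} to find positive harmonic functions there.

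In each piece we superpose the discrete exponentials of Mercat and Kenyon \cite{Me,Ke}. Integrating them against a power gives a discrete power function. Such functions are known on isoradial graphs \cite{BMS,Du}, and an expansion with a second term of the same kind as in \eqref{eq:asS} appears in \cite[Lem.~3.17]{Ba}. To handle the corrected scheme we also need the Green function of the sector, with its pole next to the corner. We obtain it by integrating the exponentials against a differential whose two poles are placed at the circumcenters of two adjacent corner triangles.

\paragraph{Main results: an expression for the pollution term.}
We work under the following assumption on the coarse mesh.
\begin{itemize}
\item[(H)] The triangles having a vertex at the corner all have the same circumradius $R$, and their angles at the two other vertices are at most $\pi/2$.
\end{itemize}
Let $u_h$ be the finite element solution obtained when the stiffness of the triangles at the corner is multiplied by $1-\gamma$. Theorem \ref{thm:main} states that
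\begin{equation}\label{eq:intro}
u-u_h=\frac{\Gamma(1+\lambda)}{\Gamma(1-\lambda)}\Big(\frac{hR}{2}\Big)^{2\lambda}\,\Pi(\gamma)\,K\,p+\text{smaller terms}.
\end{equation}
Here $K$ is the coefficient of the singularity of $u$, $p$ is the dual singular function, and $\Pi$ is an explicit rational function with $\Pi(0)=1$.

\paragraph{Three consequences.}
First, the optimal parameter is the root of $\Pi$ in $(0,1)$, when there is one. It is found from a matrix whose size is smaller than the number of corner triangles, and no mesh has to be refined.

Second, for a fan of $n\geq3$ congruent isosceles triangles with apex at the corner, this root always exists, and Theorem \ref{thm:iso} gives it in closed form. Thus modifying one layer of triangles is enough, at every angle.

Third, setting $\gamma=0$ in \eqref{eq:intro} gives the exact pollution constant of the standard method. It depends on the mesh only through $hR$, and not on the number or the shapes of the corner triangles.

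We do not treat patches with unequal circumradii, for which the matching of fluxes in Lemma \ref{lem:flux} is not available.

\paragraph{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:prelim}: the corrected scheme, splitting of the sector, discrete exponentials
\item Section \ref{sec:main}: the discrete singular function (Lemma \ref{lem:sing}), the pollution term (Theorem \ref{thm:main}), the optimal parameter (Theorem \ref{thm:iso})
\item Appendix \ref{app}: asymptotics of the contour integrals
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The corrected scheme}

Let $\Omega$ be a bounded polygon which coincides near $0$ with the sector $\{0<\theta<\omega\}$, in polar coordinates $(r,\theta)$. We assume $\pi<\omega\leq2\pi$, so that $\frac12\leq\lambda<1$, and that all other corners are convex. If $\omega=2\pi$, the two sides of the slit are regarded as distinct.

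Fix a conforming triangulation of $\Omega$. For $1/h\in\mathbb N$, divide each of its triangles into $h^{-2}$ congruent ones by parallels to the sides. Let $V_h\subset H^1_0(\Omega)$ be the space of continuous piecewise linear functions, $I_h$ the nodal interpolation, and $P_h$ the union of the small triangles with a vertex at $0$. For a fixed $\gamma\in[0,1)$ put
\[
a(u,v)=\int\nabla u\cdot\nabla v,\qquad a_h(u,v)=a(u,v)-\gamma\int_{P_h}\nabla u\cdot\nabla v .
\]
We write $(\cdot,\cdot)$ for the scalar product of $L^2(\Omega)$. Let $u=Tf\in H^1_0(\Omega)$ solve $-\Delta u=f$, and let $u_h=T_hf\in V_h$ solve
\[
a_h(u_h,\varphi)=(f,\varphi),\qquad\varphi\in V_h .
\]

Fix $\beta\in(1-\lambda,1)$ and set $\|f\|_*=\|r^{-\beta}f\|_{L^2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\int_\Omega|f|\,r^{\lambda-2}\leq C\|f\|_* .
\end{equation}
Put $s_k=r^{k\lambda}\sin(|k|\lambda\theta)$. Choose $r_0>0$ such that $\Omega\cap\{r\leq3r_0\}\subset P_1$, and a smooth radial function $\chi$ equal to $1$ for $r\leq r_0$ and to $0$ for $r\geq2r_0$.

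We use two classical facts, for which we refer to \cite{Ko,Gr}. The first is Kondrat'ev's decomposition, combined with $H^2$ regularity at convex corners. For small $b>0$ it reads
\[
Tf=\chi\sum_{0<k\lambda\leq1}K_ks_k+U,\qquad \sum_k|K_k|+\sum_{m=0}^2\|r^{m-2-b}\nabla^mU\|_{L^2}\leq C\|r^{-b}f\|_{L^2}.
\]
The term $k=2$ occurs only for $\omega=2\pi$, and then $s_2$ is linear. Writing $K(f)=K_1$, we get
\begin{equation}\label{eq:dec}
Tf=K(f)\chi s_1+u',\qquad|K(f)|+\|u'\|_{H^2}+h^{-1}\|\nabla u'\|_{L^2(P_h)}\leq C\|f\|_* .
\end{equation}
The second fact is the formula
\begin{equation}\label{eq:K}
\pi K(f)=(f,p),
\end{equation}
where the \emph{dual singular function} $p$ is harmonic in $\Omega$ and satisfies $p-\chi s_{-1}\in H^1_0(\Omega)$.

\subsection{Splitting the sector}

From now on (H) is assumed. Scale the patch $P_1$ so that the circumradius is $1$. It consists of $n\geq2$ triangles with vertices $0,z_{j-1},z_j$, where $z_j$ has argument $\theta_j$ and $0=\theta_0<\dots<\theta_n=\omega$. By (H) and the law of sines, the angles facing the edge $[0,z_j]$ are equal. We call their value $\frac\pi2-\delta_j$, with $0\leq\delta_j<\frac\pi2$. Then
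\[
|z_j|=2\cos\delta_j,\qquad\theta_j-\theta_{j-1}=\delta_{j-1}+\delta_j .
\]
The circumcenter of the $j$th triangle is $c_j=e^{i\phi_j}$, where
\[
\phi_j=\theta_{j-1}+\delta_{j-1}=\theta_j-\delta_j .
\]
With $\phi_0=-\delta_0$ and $\phi_{n+1}=\omega+\delta_n$, we have $z_j=c_j+c_{j+1}$ for $0\leq j\leq n$.

The convex sector $\mathcal C_j=\{\theta_{j-1}\leq\theta\leq\theta_j\}$ carries the triangular lattice with vertices $mz_{j-1}+\ell z_j$, for integers $m,\ell\geq0$. Together these lattices form a triangulation $\mathcal T$ of the whole sector. In $P_1$, the mesh of $V_h$ is $hR\,\mathcal T$. A vertex of $\mathcal T$ is \emph{free} if it does not lie on the two sides $\theta=0$ and $\theta=\omega$. We identify a function on the vertices with its piecewise linear extension, and denote by $\varphi_v$ the hat function at $v$.

The Dirichlet form is given by the cotangent formula
\[
a(F,\varphi_v)=\sum_{v'\sim v}w_{vv'}\big(F(v)-F(v')\big),
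\]
where $w_{vv'}$ is half the sum of the cotangents of the two angles facing the edge. These two angles are always equal. On the rays this follows from (H), and inside $\mathcal C_j$ the two triangles form a parallelogram. We write $a^{j}$ for the Dirichlet form restricted to $\mathcal C_j$, in which the edges on the two bounding rays have half their weight.

\subsection{Discrete exponentials}

Let $\zeta=s+i\psi$ and $t=e^\zeta$. For a unit complex number $c$ put $M_c=(c-t)/(c+t)$, so that $M_{-c}=1/M_c$. Define
\begin{equation}\label{eq:E}
E_j(\zeta)=M_{c_j}M_{c_{j+1}}=\frac{\cosh(\zeta-i\theta_j)-\cos\delta_j}{\cosh(\zeta-i\theta_j)+\cos\delta_j},\qquad
E(v)=E_{j-1}^mE_j^\ell\quad\text{for }v=mz_{j-1}+\ell z_j .
\end{equation}
The two definitions of $E(v)$ on a common ray agree. In the strip $|\psi-\theta_j|<\frac\pi2$, the function $E_j$ is holomorphic and vanishes at $i\phi_j$ and $i\phi_{j+1}$. The zero is double if $\delta_j=0$.

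\begin{lem}\label{lem:flux}
If $v$ is interior to $\mathcal C_j$, then $a(E,\varphi_v)=0$. If $v=\ell z_j$ with $\ell\geq1$ and $0<j<n$, then
\[
a^j(E,\varphi_v)=-a^{j+1}(E,\varphi_v)=\Phi_jE_j^{\ell-1},\qquad\text{where}\quad\Phi_j=\frac i2\big(M_{c_j}+M_{c_{j+1}}\big)(1-E_j).
\]
\end{lem}

\begin{proof}
Take an edge from $v$ to $v'$, with facing angles $\frac\pi2-\delta$ and hence weight $\tan\delta$. Let $v+b$ and $v+b'$ be the circumcenters of the triangles on its right and on its left. Then $|b|=1$, $b'=be^{2i\delta}$ and $v'-v=b+b'$.

The edge vectors in $\mathcal C_j$ are $\pm(c_{j-1}+c_j)$, $\pm(c_j+c_{j+1})$ and $\pm(c_{j+1}-c_{j-1})$. A non-zero vector is a sum of two unit vectors in at most one way, up to order, so $E(v')=E(v)M_bM_{b'}$. Since $(b'-b)/(b'+b)=i\tan\delta$, a direct computation gives
\[
\tan\delta\,\big(E(v)-E(v')\big)=-iE(v)\,(M_{b'}-M_b).
\]
These terms telescope around any free vertex. This proves the first assertion, and that the two fluxes in the second one are opposite.

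For $v=\ell z_j$, we sum over the edges in $\mathcal C_j$, from the backward edge on the ray to the forward one. We get $-iE_j^\ell$ times
\[
\tfrac12\big(M_{-c_{j+1}}-M_{-c_j}\big)+\big(M_{c_j}-M_{-c_{j+1}}\big)+\tfrac12\big(M_{c_{j+1}}-M_{c_j}\big)=\tfrac12\big(M_{c_j}+M_{c_{j+1}}\big)\big(1-E_j^{-1}\big).\qedhere
\]
\end{proof}

\subsection{A conformal mapping and its differentials}

The function $X(\zeta)=\cosh\lambda\zeta$ maps the strip $0<\psi<\omega$ conformally onto the plane cut along $(-\infty,-1]$ and $[1,\infty)$. It is even in $s$ on both boundary lines. Put $x_j=X(i\phi_j)=\cos\lambda\phi_j$. For $0<k<n$ define
\begin{equation}\label{eq:g}
g_k(\zeta)=\frac{X'(\zeta)}{(X(\zeta)-x_k)(X(\zeta)-x_{k+1})},\qquad
\sigma_k=\sin(\lambda\theta_k)\,\frac{\sin\lambda\delta_k}{\tan\delta_k},
\end{equation}
where the last quotient is $\lambda$ if $\delta_k=0$.

We have $g_k=O(e^{-\lambda|s|})$ as $|s|\to\infty$. The poles of $g_k$ in the closed strip are $i\phi_k$ and $i\phi_{k+1}$. They are simple, except when $\delta_k=0$, in which case they merge into a double pole at $i\theta_k$.

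Let $\psi_j=(\theta_{j-1}+\theta_j)/2$ for $1\leq j\leq n$, and put $\psi_0=0$ and $\psi_{n+1}=\omega$. Let $\mathcal L_j$ be the line $\mathbb R+i\psi_j$, oriented from left to right. Both $\psi_j$ and $\psi_{j+1}$ are at distance less than $\frac\pi2$ from $\theta_j$. Comparing the poles of $g_k$ with the zeros of $E_j$, we obtain:
\begin{equation}\label{eq:hol}
E_j\text{ and }E_jg_k\text{ are holomorphic for }\psi_j\leq\psi\leq\psi_{j+1}\qquad(0\leq j\leq n).
\end{equation}

Finally we introduce two matrices, with indices $0<j,k<n$. The first is the stiffness matrix $A$ of the patch: $A_{jk}$ is the integral of $\nabla\varphi_{z_j}\cdot\nabla\varphi_{z_k}$ over the $n$ corner triangles. It is tridiagonal and positive definite. The second is
\begin{equation}\label{eq:G}
G_{jk}=-\frac{\sigma_k}{\pi}\int_{\mathbb R}\frac{\cosh s-\cos\delta_j}{\cosh s+\cos\delta_j}\;\Im g_k(s+i\theta_j)\dd s .
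\end{equation}

\section{Expression for the pollution term}\label{sec:main}

\subsection{Main results and discussion}

Everything rests on an exact solution of the corrected scheme in the infinite sector. Let $a_\gamma$ be the Dirichlet form on $\mathcal T$ with the corner triangles weighted by $1-\gamma$. We call the patch \emph{symmetric} if it is invariant under $\theta\mapsto\omega-\theta$. Set
\begin{equation}\label{eq:Pi}
\kappa=\frac{\Gamma(1+\lambda)}{4^\lambda\,\Gamma(1-\lambda)},\qquad
\Pi(\gamma)=1-\frac{16\lambda\gamma}{\sin\pi\lambda}\;\sigma^{\top}\big(A^{-1}-\gamma G\big)^{-1}\sigma .
\end{equation}

\begin{lem}\label{lem:sing}
For $0\leq\gamma<1$ the matrix $A^{-1}-\gamma G$ is invertible. There is a function $S_\gamma$ on $\mathcal T$ which vanishes on the two sides, satisfies $a_\gamma(S_\gamma,\varphi_v)=0$ at every free vertex, and has at the vertices the expansion
\begin{equation}\label{eq:sing}
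S_\gamma=s_1-\kappa\,\Pi(\gamma)\,s_{-1}+d\,s_{-2}+O(r^{\lambda-2}),\qquad r\to\infty,
\end{equation}
for some constant $d$. One can take $d=0$ if $\gamma=0$, if the patch is symmetric, or if $\omega\leq3\pi/2$.
\end{lem}

\begin{thm}\label{thm:main}
Assume {\rm(H)}, and let $0\leq\gamma<1$ and $1-\lambda<\beta<1$. For all small $h$ and all $f$ with $\|f\|_*<\infty$,
\[
\Big\|r^\beta\Big(u-u_h-\kappa\,\Pi(\gamma)\,(hR)^{2\lambda}K(f)\,p\Big)\Big\|_{L^2(\Omega)}\leq Ch^{\nu}\|f\|_* ,
\]
with $C$ independent of $h$ and $f$. Here $\nu=2$ if $\gamma=0$, if the patch is symmetric, or if $\omega\leq3\pi/2$. Otherwise $\nu=3\lambda$.
\end{thm}

Our second main result solves the equation $\Pi(\gamma)=0$ for isosceles fans, which are symmetric and satisfy (H).

\begin{thm}\label{thm:iso}
Let the patch consist of $n\geq3$ congruent isosceles triangles with apex at the corner, and put $\alpha=\omega/n$. Then $\Pi$ has exactly one root $\gamma^*$ in $(0,1)$, and
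\begin{equation}\label{eq:iso}
\frac1{\gamma^*}=\frac{2\sin\frac{\pi}{2n}}{\alpha}\left(1+\cos\alpha\,\frac{\sin^2\frac\pi{2n}}{\sin^2\frac\alpha2}\right)\left(\frac{4\pi\sin\frac\pi{2n}}{\tan\frac\alpha2\,\sin\pi\lambda}+J\right),
\end{equation}
where
\[
J=\int_0^\infty\frac{\cosh s-\cos\frac\alpha2}{\cosh s+\cos\frac\alpha2}\;\frac{\cosh((n-1)\lambda s)}{\cosh(n\lambda s)}\dd s .
\]
For $\gamma=\gamma^*$ one has $\|r^\beta(u-u_h)\|_{L^2}\leq Ch^2\|f\|_*$.
\end{thm}

Some comments are in order.

\smallskip
$\bullet$ In all cases $\nu>2\lambda$, and $p$ does not vanish identically on any open set. So if $\Pi(\gamma)K(f)\neq0$, the $L^2$ error is of exact order $h^{2\lambda}$ on every disc compactly contained in $\Omega$. The condition $\Pi(\gamma)=0$ is therefore necessary for second order.

\smallskip
$\bullet$ The function $\Pi$ is strictly decreasing on $[0,1)$, for every patch satisfying (H). Indeed, fix $f$ with $K(f)\neq0$. By Theorem \ref{thm:main} and \eqref{eq:K}, the energy defect is
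\[
a(u,u)-a_h(u_h,u_h)=(f,u-u_h)=\pi\kappa\,\Pi(\gamma)\,(hR)^{2\lambda}K(f)^2+O(h^\nu).
\]
It is non-increasing in $\gamma$, because $(f,u_h)$ is the maximum of $2(f,\varphi)-a_h(\varphi,\varphi)$ over $V_h$. Hence $\Pi$ is non-increasing. It is also rational with $\Pi'(0)<0$, which gives strict monotonicity. It follows that if $\Pi$ has a root in $(0,1)$, then the roots of the energy defect converge to it as $h\to0$. This identifies the root with the asymptotic parameter of \cite{RWW}.

\smallskip
$\bullet$ Table \ref{tab} lists some values. The decimals are numerical evaluations of \eqref{eq:Pi} and \eqref{eq:iso}, and play no role in the proofs.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|c|}
\hline
$\omega$&Corner patch&Root of $\Pi$\\\hline\hline
$3\pi/2$&isosceles fan, $n=3$&$0.1969$\\
$3\pi/2$&isosceles fan, $n=4$&$0.1458$\\
$3\pi/2$&isosceles fan, $n=6$&$0.1191$\\
$3\pi/2$&three squares, cut by their diagonals through $0$&$0.1376$\\\hline
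$2\pi$&isosceles fan, $n=4$&$0.3474$\\
$2\pi$&four squares, cut by their diagonals through $0$&$0.2803$\\\hline
\end{tabular}
\caption{Optimal parameters for the L-shaped and slit domains}\label{tab}
\end{table}

\subsection{Simplification in the five-point case}

Take an isosceles fan with $\alpha=\frac\pi2$, so that $n=3$ for the L-shaped domain and $n=4$ for the slit. Near the corner the scheme is the five-point scheme, and the correction multiplies the weights of the edges issued from $0$ by $1-\gamma$.

Here $n\lambda=2$. We substitute $t=e^s$ in $J$ and use $1+t^4=(1-\sqrt2t+t^2)(1+\sqrt2t+t^2)$. The resulting Mellin integral is computed by residues:
\[
J=\int_0^\infty\frac{t^{\lambda-1}\dd t}{(1+\sqrt2\,t+t^2)^2}=\frac{\pi}{\sin\pi\lambda}\Big(\cos\frac{\pi\lambda}4-(2-\lambda)\sin\frac{\pi\lambda}4\Big).
\]
Formula \eqref{eq:iso} becomes
\[
\frac1{\gamma^*}=\frac{4\sin\frac{\pi\lambda}4}{\sin\pi\lambda}\Big(\cos\frac{\pi\lambda}4+(2+\lambda)\sin\frac{\pi\lambda}4\Big)=
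\begin{cases}2+\dfrac{16}{3\sqrt3}&\text{if }\omega=\dfrac{3\pi}2,\\[3mm]5-\dfrac3{\sqrt2}&\text{if }\omega=2\pi.\end{cases}
\]
If the grid spacing is $H$, then $hR=H/\sqrt2$. For the uncorrected scheme on the L-shaped domain, the leading error is thus $\frac{\Gamma(5/3)}{4\Gamma(1/3)}H^{4/3}K(f)\,p$.

\subsection{Proof of Lemma \ref{lem:sing}}

For a vertex $v\neq0$ of $\mathcal C_j$ and for $0<k<n$, put
\begin{equation}\label{eq:def}
Z(v)=\int_{\mathcal L_j}\big(E(v)-1\big)e^{-\lambda\zeta}\dd\zeta,\qquad
S(v)=-\frac{\Im Z(v)}{2^\lambda\,\Gamma(-\lambda)},\qquad
G_k(v)=\frac{i\sigma_k}{\pi}\int_{\mathcal L_j}E(v)\,g_k\dd\zeta .
\end{equation}
All three functions are set to $0$ at the origin. The integrals converge, by \eqref{eq:hol} and because $E(v)-1=O(e^{-|s|})$.

\begin{proposition}\label{prop}
The functions $S$ and $G_k$ are well defined and real, and they vanish on the two sides of the sector. At every free vertex,
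\[
a(S,\varphi_v)=0,\qquad a(G_k,\varphi_v)=\mathbf 1_{v=z_k}.
\]
Moreover $S(z_j)=2^{2-\lambda}\Gamma(1+\lambda)\sigma_j$ and $G_k(z_j)=G_{jk}$ for $0<j<n$.
\end{proposition}

\begin{proof}
\emph{Values on the rays.} Let $v=\ell z_j$. By \eqref{eq:hol}, the line of integration in \eqref{eq:def} can be moved to $\psi=\theta_j$, from either side. So the definitions in adjacent sectors agree.

On this line $E(v)$ is real and even in $s$. Hence $Z(v)\in e^{-i\lambda\theta_j}\mathbb R$, and $S(v)=0$ for $j=0,n$. For these two values of $j$ the function $g_k$ is odd in $s$, so $G_k(v)=0$ as well.

The reflection $\zeta\mapsto-\bar\zeta$ preserves each horizontal line. It changes $E(v)$ into its conjugate and $g_k$ into minus its conjugate. Therefore $G_k$ is real, and $G_k(z_j)$ is given by \eqref{eq:G}. The value of $S(z_j)$ follows from the classical formulas
\[
\int_{\mathbb R}\frac{e^{-\lambda s}\dd s}{\cosh s+\cos\delta}=\frac{2\pi\sin\lambda\delta}{\sin\delta\,\sin\pi\lambda},\qquad\Gamma(-\lambda)\Gamma(1+\lambda)=-\frac\pi{\sin\pi\lambda}.
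\]

\emph{Matching the fluxes.} A vertex interior to $\mathcal C_j$ is not adjacent to $0$, so both equations hold there by Lemma \ref{lem:flux}. Now let $v=\ell z_j$ with $0<j<n$. The formula for $Z$ is also valid at $0$, and constants have no flux. Thus Lemma \ref{lem:flux} gives
\[
a(Z,\varphi_v)=\Big(\int_{\mathcal L_j}-\int_{\mathcal L_{j+1}}\Big)\Phi_jE_j^{\ell-1}e^{-\lambda\zeta}\dd\zeta .
\]
This is zero by Cauchy's theorem, since $\Phi_j$ is holomorphic between the two lines and is $O(e^{-|s|})$. If $\ell\geq2$, the same argument applies to $G_k$, thanks to \eqref{eq:hol}.

\emph{The neighbors of the corner.} It remains to compute $a(G_k,\varphi_{z_j})$. Put $\tau=\tan\delta_j$. Since $G_k(0)=0$, we must drop the term $-\frac\tau2E(0)=-\frac\tau2$ from each of the two fluxes in Lemma \ref{lem:flux}. We obtain
\begin{equation}\label{eq:res}
a(G_k,\varphi_{z_j})=\frac{i\sigma_k}\pi\left(\int_{\mathcal L_j}\Big(\frac\tau2+\Phi_j\Big)g_k\dd\zeta+\int_{\mathcal L_{j+1}}\Big(\frac\tau2-\Phi_j\Big)g_k\dd\zeta\right).
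\end{equation}

Suppose first that $\delta_j>0$. The only possible poles of $g_k$ for $\psi_j\leq\psi\leq\psi_{j+1}$ are simple ones at $i\phi_j$ and $i\phi_{j+1}$, where $\phi_j<\theta_j<\phi_{j+1}$. One checks that $\Phi_j(i\phi_j)=-\frac\tau2$ and $\Phi_j(i\phi_{j+1})=\frac\tau2$. So both lines can be moved to $\psi=\theta_j$, and
\[
a(G_k,\varphi_{z_j})=\frac{i\sigma_k\tau}\pi\int\frac{\dd X}{(X-x_k)(X-x_{k+1})}.
\]
The path runs upwards from infinity to infinity and crosses the real axis once, at $\cos\lambda\theta_j$. If $k\neq j$, both poles lie on the same side of it and the integral vanishes. If $k=j$, the pole $x_{j+1}$ lies on the left and $x_j$ on the right, so the integral equals
\[
\frac{2\pi i}{x_{j+1}-x_j}=-\frac{\pi i}{\sin\lambda\theta_j\,\sin\lambda\delta_j}.
\]
By \eqref{eq:g}, this gives $a(G_j,\varphi_{z_j})=1$.

Suppose now that $\delta_j=0$. Then $\tau=0$, and \eqref{eq:res} is $-2\sigma_k$ times the residue of $\Phi_jg_k$ at $i\theta_j$. With $y=\zeta-i\theta_j\to0$ we have $\Phi_j\sim-iy/2$. If $k\neq j$, the pole of $g_k$ is at most simple and the residue is $0$. If $k=j$, then $g_j\sim(i\lambda\sin(\lambda\theta_j)\,y^2)^{-1}$, and the residue is $-1/(2\sigma_j)$. This gives $1$ again.
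\end{proof}

The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:as}
There is a constant $C_\lambda$, depending only on $\lambda$, such that as $r\to\infty$,
\begin{align}
S&=s_1-\kappa\,s_{-1}+O(r^{\lambda-2}),\label{eq:asS}\\
G_k&=\frac{S(z_k)}\pi\,s_{-1}+C_\lambda\,\sigma_k\,(x_k+x_{k+1})\,s_{-2}+O(r^{\lambda-2}).\label{eq:asG}
\end{align}
\end{lem}

We also need a uniqueness statement. Suppose that $Y=O(r^{-\lambda})$ vanishes on the sides and satisfies $a_\gamma(Y,\varphi_v)=0$ at all free vertices. We claim that $Y=0$. Let $\eta$ be a radial cut-off equal to $1$ for $r\leq L$ and to $0$ for $r\geq2L$, with slope $O(1/L)$. Take products at the vertices, and let $w^\gamma_{vv'}$ be the edge weights of $a_\gamma$. Then
\[
a_\gamma(\eta Y,\eta Y)=a_\gamma(Y,\eta^2Y)+\sum_{\text{edges}}w^\gamma_{vv'}\big(\eta(v)-\eta(v')\big)^2\,Y(v)Y(v')=O(L^{-2\lambda}).
\]
The left-hand side is at least $(1-\gamma)\,a(\eta Y,\eta Y)$. Letting $L\to\infty$ proves the claim.

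We can now prove Lemma \ref{lem:sing}. If $(A^{-1}-\gamma G)y=0$, then $y=\gamma AGy$. By Proposition \ref{prop}, the function $Y=\sum_ky_kG_k$ then satisfies the hypotheses of the claim. Hence $Y=0$ and $y_k=a(Y,\varphi_{z_k})=0$. So the matrix is invertible.

Let $\mathbf s$ be the vector $(S(z_j))_j=2^{2-\lambda}\Gamma(1+\lambda)\sigma$, and define
\[
y=\gamma\,(A^{-1}-\gamma G)^{-1}\mathbf s,\qquad S_\gamma=S+\sum_ky_kG_k .
\]
Then $a_\gamma(S_\gamma,\varphi_{z_j})=y_j-\gamma\,(A(\mathbf s+Gy))_j=0$, and the equations at the other free vertices hold by Proposition \ref{prop}. By Lemma \ref{lem:as}, the coefficient of $s_{-1}$ in $S_\gamma$ is $-\kappa+\mathbf s^\top y/\pi$. It equals $-\kappa\,\Pi(\gamma)$, because $\Gamma(1+\lambda)\Gamma(1-\lambda)=\pi\lambda/\sin\pi\lambda$.

The coefficient of $s_{-2}$ is $d=C_\lambda\sum_ky_k\sigma_k(x_k+x_{k+1})$, which vanishes if $\gamma=0$. If the patch is symmetric, the reflection exchanges $G_k$ and $G_{n-k}$, by uniqueness. Then $y$ and $\sigma$ are even under $k\mapsto n-k$, while $x_k+x_{k+1}$ is odd, so $d=0$. If $\omega\leq3\pi/2$, then $s_{-2}=O(r^{\lambda-2})$ and this term can be put in the remainder.\qed

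\subsection{Proof of Theorem \ref{thm:main}}

Put $\varepsilon=hR$ and $c=\kappa\,\Pi(\gamma)$, and take $d=0$ whenever Lemma \ref{lem:sing} allows it. In particular $d\neq0$ implies $\lambda<\frac23$. Consider the symmetric form $\mathcal E(f,g)=(Tf-T_hf,g)$. By duality, we have to show that for $\|f\|_*,\|g\|_*\leq1$,
\begin{equation}\label{eq:goal}
\mathcal E(f,g)=c\,\varepsilon^{2\lambda}K(f)\,(g,p)+O(h^\nu).
\end{equation}
For $k=1,-1,-2$ let $F_k=-\Delta(\chi s_k)$, computed pointwise in $\Omega$. These functions are smooth and supported in $\{r_0\leq r\leq2r_0\}$. We have $TF_1=\chi s_1$ and $p=\chi s_{-1}-TF_{-1}$.

\paragraph{The regular parts.}
Let $f'=f-K(f)F_1$ and $g'=g-K(g)F_1$. Then $u'=Tf'$ and $v'=Tg'$ satisfy the bounds of \eqref{eq:dec}. Put $u_h'=T_hf'$ and $v_h'=T_hg'$. For $\varphi\in V_h$,
\[
a_h(u'-u_h',\varphi)=-\gamma\int_{P_h}\nabla u'\cdot\nabla\varphi=O(h)\,\|\nabla\varphi\|_{L^2}.
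\]
Taking $\varphi=I_hu'-u_h'$ gives $\|u'-u_h'\|_{H^1}=O(h)$, and likewise for $v'$. In particular, the gradients of $u_h'$ and $v_h'$ are $O(h)$ in $L^2(P_h)$. Therefore
\begin{equation}\label{eq:reg}
\mathcal E(f',g')=a(u'-u_h',v'-v_h')-\gamma\int_{P_h}\nabla u_h'\cdot\nabla v_h'=O(h^2).
\end{equation}

\paragraph{The discrete singular function.}
Let $W\in V_h$ have the nodal values $\chi(z)\,\varepsilon^\lambda S_\gamma(z/\varepsilon)$, and put
\[
w=\chi\,\big(s_1-c\,\varepsilon^{2\lambda}s_{-1}+d\,\varepsilon^{3\lambda}s_{-2}\big),\qquad
F=-\Delta w=F_1-c\,\varepsilon^{2\lambda}F_{-1}+d\,\varepsilon^{3\lambda}F_{-2}.
\]
We have
\begin{equation}\label{eq:Ww}
|W-w|\leq Ch^2r^{\lambda-2}\qquad\text{in }\Omega .
\end{equation}
At the nodes other than $0$ this is \eqref{eq:sing}. It extends to the triangles outside $P_h$, because $|\nabla^2w|\leq Cr^{\lambda-2}$ there. On $P_h$, the function $W$ and each term of $w$ satisfy the bound separately; for the last term we use that $\lambda<\frac23$ if $d\neq0$.

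Let $D=\Omega\cap\{r_0/2<r<3r_0\}$. By \eqref{eq:Ww} and the inverse inequality applied to $W-I_hw$, we have $W-w=O(h^2)$ and $\nabla(W-w)=O(h)$ uniformly on $D$.

\paragraph{Its residual.}
Set $\mathcal R(\varphi)=(F,\varphi)-a_h(W,\varphi)$ for $\varphi\in V_h$. By Lemma \ref{lem:sing}, $\mathcal R$ vanishes on every hat function whose support misses $\{r_0\leq r\leq2r_0\}$. Choose a smooth radial function $\eta$, equal to $1$ near $[r_0,2r_0]$ and supported in $(r_0/2,3r_0)$. For small $h$,
\[
\mathcal R(\varphi)=\mathcal R(I_h(\eta\varphi))=a\big(w-W,I_h(\eta\varphi)\big).
\]
This has two consequences. First, since $\|I_h(\eta\varphi)\|_{H^1}\leq C\|\varphi\|_{H^1(D)}$,
\begin{equation}\label{eq:R1}
|\mathcal R(\varphi)|\leq Ch\,\|\varphi\|_{H^1(D)}.
\end{equation}
Second, $v=Tg$ is bounded in $H^2$ away from the corner, and $w-W$ vanishes on the sides. Integrating by parts,
\begin{equation}\label{eq:R2}
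\mathcal R(I_hv)=a(w-W,\eta v)+O(h^2)=-\big(w-W,\Delta(\eta v)\big)+O(h^2)=O(h^2).
\end{equation}

Now $a_h(T_hF_1-W,\varphi)=(F_1-F,\varphi)+\mathcal R(\varphi)$, and $F_1-F=O(h)$ because $2\lambda\geq1$. By \eqref{eq:R1} we get $\|T_hF_1-W\|_{H^1}=O(h)$. Also $\|W-\chi s_1\|_{H^1(D)}=O(h)$. Since $v_h=T_hg$ equals $K(g)T_hF_1+v_h'$, it follows that
\begin{equation}\label{eq:loc}
\|v-v_h\|_{H^1(D)}=O(h).
\end{equation}
Together, \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:loc} give $\mathcal R(v_h)=O(h^2)$.

\paragraph{Conclusion.}
By \eqref{eq:Ww} and \eqref{eq:CS},
\[
(F,v_h)=a_h(W,v_h)+\mathcal R(v_h)=(g,W)+O(h^2)=(g,w)+O(h^2).
\]
We insert the definitions of $F$ and $w$. By \eqref{eq:loc}, $(F_{-1},v_h)=(g,TF_{-1})+O(h)$, and $h^{2\lambda+1}\leq h^2$. The terms containing $d$ are $O(h^\nu)$, again by \eqref{eq:CS}. We find
\[
\mathcal E(F_1,g)=(g,\chi s_1)-(F_1,v_h)=c\,\varepsilon^{2\lambda}\big(g,\chi s_{-1}-TF_{-1}\big)+O(h^\nu)=c\,\varepsilon^{2\lambda}(g,p)+O(h^\nu).
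\]
The same estimate holds with $f'$ in place of $g$, and $(f',p)=\pi K(f')=0$. Finally,
\[
\mathcal E(f,g)=K(f)\,\mathcal E(F_1,g)+K(g)\,\mathcal E(F_1,f')+\mathcal E(f',g'),
\]
and \eqref{eq:goal} follows from \eqref{eq:reg}.\qed

\subsection{Proof of Theorem \ref{thm:iso}}

Here $\delta_j=\frac\alpha2$ and $\lambda\theta_j=\frac{j\pi}n$. Put
\[
\mu=n\lambda=\frac\pi\alpha,\qquad\rho=\frac{\sin\frac\pi{2n}}{\tan\frac\alpha2},\qquad B=1+\cos\alpha\,\frac{\sin^2\frac\pi{2n}}{\sin^2\frac\alpha2}.
\]
Then $\sigma_j=\rho\sin\frac{j\pi}n$ and $\sigma^\top\sigma=n\rho^2/2$. We show that $\sigma$ is an eigenvector of both $A$ and $G$.

The matrix $A$ has diagonal entries $\tan\frac\alpha2+\cot\alpha$ and neighboring entries $-\frac12\cot\alpha$. Hence $A\sigma=\widehat a\,\sigma$, with $\widehat a=B\tan\frac\alpha2$.

The numbers $x_k=\cos\frac{(2k-1)\pi}{2n}$ are the zeros of the Chebyshev polynomial $Q$ defined by $Q(X)=\cosh\mu\zeta$. Since $x_k-x_{k+1}=2\sin\frac{k\pi}n\sin\frac\pi{2n}$, partial fractions give
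\[
\sum_{k=1}^{n-1}\frac{\sin^2\frac{k\pi}n}{(X-x_k)(X-x_{k+1})}=\sum_{k=1}^n\frac{x_k}{X-x_k}=\frac{XQ'(X)}{Q(X)}-n .
\]
Multiplying by $\rho^2X'$, we obtain
\[
\sum_k\sigma_k^2\,g_k(\zeta)=\mu\rho^2\,\big(\cosh\lambda\zeta\,\tanh\mu\zeta-\sinh\lambda\zeta\big).
\]
On the line $\psi=\theta_j$ we have $\tanh\mu\zeta=\tanh\mu s$, and the imaginary part of the right-hand side is
\[
-\mu\rho\,\sigma_j\,\frac{\cosh((\mu-\lambda)s)}{\cosh\mu s}.
\]
By \eqref{eq:G}, $G\sigma=\widehat g\,\sigma$ with $\widehat g=2\rho J/\alpha$. Substituting in \eqref{eq:Pi} yields
\[
\Pi(\gamma)=\frac{1-\gamma/\gamma^*}{1-\gamma\,\widehat a\,\widehat g},\qquad\text{where}\quad\frac1{\gamma^*}=\widehat a\,\Big(\widehat g+\frac{8\mu\rho^2}{\sin\pi\lambda}\Big),
\]
and this is \eqref{eq:iso}.

It remains to check that $0<\gamma^*<1$. We have $B\geq1$ if $\alpha\leq\frac\pi2$. Otherwise $n=3$ and $\alpha\leq\frac{2\pi}3$, which gives $B\geq\frac34$. Moreover $J>0$ and $\sin\frac\pi{2n}\geq\frac3{2n}\geq\frac{3\alpha}{4\pi}$. Since $\alpha\cot\frac\alpha2$ is decreasing and $\alpha\leq\frac{2\pi}3$,
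\[
\frac1{\gamma^*}>\frac{8\pi B\sin^2\frac\pi{2n}}{\alpha\tan\frac\alpha2}\geq\frac{9B}{2\pi}\,\alpha\cot\frac\alpha2\geq\frac{3\sqrt3}4>1 .
\]
The error bound is the symmetric case of Theorem \ref{thm:main}.\qed

\appendix

\section{Proof of Lemma \ref{lem:as}}\label{app}

Let $v=mz_{j-1}+\ell z_j=re^{i\theta}$, so that $m+\ell$ is comparable to $r$, and let $\zeta\in\mathcal L_j$. Powers of $t$ are defined by $t^b=e^{b\zeta}$. Below, $q$ denotes a positive constant which depends only on the patch and may change from line to line.

\paragraph{Estimates for the exponentials.}
For $k\in\{j-1,j\}$, the number $\xi=\cosh(\zeta-i\theta_k)$ satisfies $\Re\xi\geq q\cosh s$ and $|\xi|\leq\cosh s$. Hence
\[
1-|E_k|^2=\frac{4\cos\delta_k\,\Re\xi}{|\xi+\cos\delta_k|^2}\geq qe^{-|s|}.
\]
For $s\leq0$, both $E_k$ and $e^{-2t\bar z_k}$ therefore have modulus at most $e^{-q|t|}$. They differ by $O(|t|^3)$, since $\log M_c=-2t\bar c+O(t^3)$ near $t=0$. Replacing the factors of $E(v)$ one at a time gives
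\begin{equation}\label{eq:app}
|E(v)|\leq e^{-qr|t|},\qquad\big|E(v)-e^{-2t\bar v}\big|\leq Cr|t|^3e^{-qr|t|}\qquad(s\leq0).
\end{equation}
Thus, for $b>0$,
\begin{equation}\label{eq:Gam}
\int_{s<0}E(v)\,t^b\dd s=\Gamma(b)\,(2r)^{-b}e^{ib\theta}+O(r^{-b-2}),\qquad\int_{s<0}|E(v)|\,|t|^b\dd s=O(r^{-b}).
\end{equation}

\paragraph{Proof of \eqref{eq:asS}.}
Write
\[
Z(v)=\left(\int_{s<0}\big(E(v)-1\big)t^{-\lambda}\dd s-\int_{s>0}t^{-\lambda}\dd s\right)+\int_{s>0}E(v)\,t^{-\lambda}\dd s .
\]
By \eqref{eq:app}, the bracket equals
\[
\int_{\mathbb R}\big(e^{-2t\bar v}-1\big)t^{-\lambda}\dd s+O(r^{\lambda-2})=\Gamma(-\lambda)\,(2r)^\lambda e^{-i\lambda\theta}+O(r^{\lambda-2}).
\]
By the reflection $\zeta\mapsto-\bar\zeta$, the last integral in $Z(v)$ is the conjugate of the first integral in \eqref{eq:Gam}, with $b=\lambda$. Therefore
\[
Z(v)=\big(\Gamma(-\lambda)(2r)^\lambda+\Gamma(\lambda)(2r)^{-\lambda}\big)e^{-i\lambda\theta}+O(r^{\lambda-2}).
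\]
Since $\Gamma(\lambda)/\Gamma(-\lambda)=-\Gamma(1+\lambda)/\Gamma(1-\lambda)$, this is \eqref{eq:asS}.

\paragraph{Proof of \eqref{eq:asG}.}
The same reflection gives
\[
G_k(v)=-\frac{2\sigma_k}\pi\,\Im\int_{s<0}E(v)\,g_k\dd s .
\]
For $-1\leq s\leq0$ the integrand is $O(e^{-qr})$, because one factor of $E(v)$ absorbs a possible pole of $g_k$, by \eqref{eq:hol}. For $s\leq-1$,
\[
g_k=-2\lambda\,t^\lambda-4\lambda\,(x_k+x_{k+1})\,t^{2\lambda}+O(|t|^{3\lambda}).
\]
Applying \eqref{eq:Gam}, we get
\[
G_k(v)=\frac{4\Gamma(1+\lambda)\,\sigma_k}{\pi\,2^\lambda}\,s_{-1}+\frac{4\Gamma(1+2\lambda)}{\pi\,4^\lambda}\,\sigma_k\,(x_k+x_{k+1})\,s_{-2}+O(r^{-3\lambda}).
\]
As $\lambda\geq\frac12$, the remainder is $O(r^{\lambda-2})$. The first coefficient is $S(z_k)/\pi$ by Proposition \ref{prop}.\qed

\end{document}
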